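# Diffusion approximations for controlled stochastic networks: convergence of values and sharp error exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scheduling of an open processing network in heavy traffic under a discounted linear cost. We show that the optimal cost converges to the value of a Brownian control problem whenever the static planning problem is feasible and every buffer can be reached from outside. The static plan need not be unique, the workload may have any dimension, and no regularity of a Skorohod map is required. When time is accelerated by $r^2$, the error is of order $r^{-1/3}$ up to a logarithm, given fourth moments and sufficiently fast convergence of the parameters. Under the usual heavy traffic condition for unitary networks it is $O(r^{-1/2}\log r)$. Examples show that neither exponent can be improved.

## 1. Introduction

Brownian control problems (BCPs) were proposed by Harrison [11, 13] as formal heavy traffic limits of scheduling problems. Asymptotically optimal policies are known for many models whose BCP has an explicit solution; see, for example, [3, 6]. In general the BCP must be solved numerically [1], and one needs to know how close its value $V$ is to the optimal cost $V^r$ of the $r$th network.

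Budhiraja and Ghosh [8] proved that $\liminf V^r\ge V$ for unitary networks whose static plan is unique and loads every server fully. In [9] they obtained $V^r\to V$ under further hypotheses: a basic activity at each buffer, nondegeneracy, a deviation bound for the renewal processes, and Lipschitz continuity of a certain Skorohod map. Atar, Castiel and Reiman observed that when the static plan is not unique, the limit problem has controlled drift and covariance. They proved the lower bound for parallel server systems with a one-dimensional workload [4], and the matching upper bound for two classes and two servers [5]. None of these results gives a rate. For optimality gaps in the different, many-server, regime see [2].

In this paper we prove that $V^r\to V$ without any of these restrictions, and we bound the error (Theorem 3.1). Activities may use several servers and several buffers at once. Apart from a term $\kappa_r$ that measures the convergence of the primitives, the error exponent is $1/3$ in general and $1/2$ under the heavy traffic condition of [8]. Both exponents are attained (Theorem 3.3). The exponent $1/3$ has a simple source. To balance queues to precision $\varepsilon$, a network may have to use otherwise dormant activities for a time of order $1/(r\varepsilon)$. This creates noise of order $(r\varepsilon)^{-1/2}$.

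The proof replaces weak convergence by a coupling through which the network and the BCP can imitate each other without anticipation. It uses multiparameter stopping times, as in [4, 8, 15]. The stretching of jumps into short intervals comes from [9, 16], and the use of reviews and safety stocks is in the spirit of [12]. Lemma 3.7 is related to the polyhedral Lyapunov sets of [10] and the Max-Weight estimates of [17]. In place of a Skorohod map we use a refilling rule that never draws down any buffer on average.

Section 2 describes the two control problems. Section 3 states the results and proves Theorem 3.1, except for the passage from a Brownian control to a scheduling policy, which is carried out in Section 4. Section 5 gives the examples.

Vector inequalities are componentwise, $e$ is a vector of ones and $e_i$ is a unit vector. We write $a\lesssim b$ if $a\le cb$ for a constant $c$ that does not depend on $r$, time or the policy. For a process $f$, set
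$$f^*(t)=\sup_{s\le t}|f(s)|,\qquad \mathcal E[f]=\mathbb E\int_0^\infty e^{-\gamma t}f(t)\,dt ,$$
where $\gamma>0$ is the discount rate. For nonnegative nondecreasing $f,g$ with $g(0-)=0$, Fubini's theorem gives
$$\mathbb E\int_{[0,\infty)}e^{-\gamma t}f\,dg\le\gamma\,\mathcal E[fg],\tag{1.1}$$
with equality if $f=1$.

## 2. Stochastic network model and the control problem

*Network structure.* There are $\mathbf I$ buffers, $\mathbf J$ activities and finitely many servers. The $0$–$1$ matrices $A$ and $C$ record the servers and the input buffers of each activity, and no column of $A$ is zero. A completion of activity $j$ removes the column $C_j$ from the buffers and adds a bounded random vector $\phi^j\in\mathbb N_0^{\mathbf I}$, whose law does not depend on $r$. The network is *unitary* if each activity has one server and one input buffer, and each $\phi^j$ is zero or a unit vector.

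*Stochastic primitives.* A *source* is an activity or an exogenous arrival stream. The parameter $r\ge2$ tends to infinity along a sequence. In the $r$th network, source $l$ has i.i.d. positive service or interarrival times $v_l^r(n)$, with mean $1/\mu_l^r$, standard deviation $\sigma_l^r$ and renewal process $S_l^r$. Its $n$th completion changes the queue lengths by $d_l(n)$. This equals $e_i$ for a stream into buffer $i$, and is an i.i.d. copy of $\phi^j-C_j$ for activity $j$. All these sequences are independent. Let $\bar d_l=\mathbb Ed_l(1)$, and let $q^r$ be the initial queue length vector.

**Assumption 2.1.** The variables $v_l^r(1)^2$ are uniformly integrable. There are $\mu_l>0$, $\sigma_l\ge0$, $\theta_l$ and $q$ such that
$$\theta_l^r\doteq r(\mu_l^r-\mu_l)\to\theta_l,\qquad\sigma_l^r\to\sigma_l,\qquad \hat q^r\doteq q^r/r\to q .$$

*Heavy traffic.* Let $\alpha$ be the sum of $\mu_l\bar d_l$ over the streams, and let $R$ have columns $-\mu_j\bar d_j$. The sets of allocations and of static plans are
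$$\mathcal P=\{x\ge0:Ax\le e\},\qquad \mathcal S=\{x\in\mathcal P:Rx=\alpha\}.$$
When an allocation $x$ is indexed by sources, we put $x_l=1$ for each stream.

**Assumption 2.2.** The set $\mathcal S$ is nonempty. The buffers can be numbered so that, for each $i$, either $\alpha_i>0$ or some activity $j$ with $\mathbb E\phi_i^j>0$ has all its inputs among the buffers $1,\dots,i-1$.

For a unitary network, the second sentence says that every buffer can be reached by jobs from outside. It is not assumed in [8]. It does follow from the hypotheses of [9]: a basic activity at an unreachable buffer would carry a circulation, and removing it would give a second static plan. Assumptions 2.1 and 2.2 hold throughout.

Call server $k$ *critical* if $(Ax)_k=1$ for all $x\in\mathcal S$. Call activity $j$ *nonbasic* if $x_j=0$ for all $x\in\mathcal S$. Let $K$ consist of the rows of $A$ for the critical servers and the rows $-e_j'$ for the nonbasic activities, and put $\mathcal Y=\{y:Ky\ge0\}$. Then $x-a\in\mathcal Y$ for $x\in\mathcal S$, $a\in\mathcal P$. Fix $x^\circ\in\mathcal S$ at which all the remaining constraints of $\mathcal P$ are strict. For some $c_0>0$,
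$$x^\circ-y\in\mathcal P\qquad\text{whenever }y\in\mathcal Y,\ |y|\le c_0.\tag{2.1}$$

*Control.* A policy $T$ records the cumulative time given to each activity, with $T_l(t)=t$ for streams. Put
$$N_l(t)=S_l^r(T_l(t)),\qquad Q^r(t)=q^r+\sum_l\sum_{n\le N_l(t)}d_l(n).$$
For a multi-index $n$, let $\mathcal F^r(n)$ be generated by $(v_l^r(k),d_l(k))$, $k\le n_l$. We use the notion of admissibility in Definition 2.6 of [8].

**Definition 2.3.** A policy is *admissible* if:

1. $T(0)=0$, $T(t)-T(s)\in(t-s)\mathcal P$ for $s\le t$, and $Q^r\ge0$;
2. for each $t$, $N(t)+e$ is an $\{\mathcal F^r(n)\}$-stopping time, and $KT(t)$ is $\mathcal F^r(N(t)+e)$-measurable.

*Rescaled processes.* Define
$$\hat Q(t)=r^{-1}Q^r(r^2t),\quad\bar T(t)=r^{-2}T(r^2t),\quad\hat Y(t)=r(x^\circ t-\bar T(t)),\quad\hat U=K\hat Y,$$
$$\hat X_l(u)=\frac1r\Big(\sum_{n\le S_l^r(r^2u)}d_l(n)-\mu_l^r\bar d_l\,r^2u\Big).$$
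The process $\hat U$ lists the scaled idleness of critical servers and the scaled use of nonbasic activities. We have
$$\hat Q=\hat Z+R\hat Y,\qquad \hat Z\doteq\hat q^r+\sum_l\big(\hat X_l(\bar T_l)+\theta_l^r\bar d_l\bar T_l\big).\tag{2.2}$$

*Cost function.* Fix vectors $h>0$ and $p\ge0$. By (1.1), the cost in [8] is
$$J^r(T)=\mathbb E\int_0^\infty e^{-\gamma t}(h\cdot\hat Q\,dt+p\cdot d\hat U)=\mathcal E[h\cdot\hat Q+\gamma p\cdot\hat U].$$
Its infimum over admissible policies is $V^r$.

*Associated diffusion control problem.* Let
$$\Gamma_l=\operatorname{Cov}d_l(1)+\mu_l^2\sigma_l^2\bar d_l\bar d_l',\qquad b(x)=\sum_lx_l\theta_l\bar d_l,\qquad\Sigma(x)=\sum_lx_l\mu_l\Gamma_l .$$

**Definition 2.4.** A *control* is a triple $(x,X,Y)$ on a filtered probability space such that:

1. $x$ is progressively measurable and $\mathcal S$-valued;
2. $X$ is a continuous martingale with $X(0)=0$ and $\langle X\rangle=\int_0^\cdot\Sigma(x)\,ds$;
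3. $Y$ is adapted and right continuous with left limits, and $U=KY$ is nonnegative and nondecreasing;
4. $Q=Z+RY\ge0$, where $Z=q+X+\int_0^\cdot b(x)\,ds$.

The infimum of $\mathcal E[h\cdot Q+\gamma p\cdot U]$ over controls is $V$.

Filtrations may be taken to satisfy the usual conditions. If $\mathcal S$ is a single point and all servers are critical, this is the BCP of [8], with variances normalized as in (4.38) there. The additional control $x$ is the mode process of [4].

## 3. Main result and proofs

Put $m=\lceil r\rceil$ and $\xi_l^r(n)=d_l(n)-\mu_l^rv_l^r(n)\bar d_l$. Let $w_l^r$ be the quadratic Wasserstein distance between the law of $m^{-1/2}\sum_{n\le m}\xi_l^r(n)$ and $N(0,\Gamma_l)$. Define
$$\kappa_r=|\hat q^r-q|+\sum_l\Big(|\theta_l^r-\theta_l|+w_l^r+\mathbb E\big[v_l^r(1)^2;\,v_l^r(1)>\sqrt r\big]^{1/2}\Big),\qquad\omega_r=\kappa_r+r^{-1/2}\log r .$$
One of the bounds below uses the condition
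$$Ky=0\text{ and }Ry\ge0\quad\Longrightarrow\quad Ry=0.\tag{P}$$
By Lemma 3.4, it holds for every unitary network whose servers are all critical.

**Theorem 3.1.** *There is a constant $c$ such that, for all $r$,*
$$-c\big(\kappa_r+r^{-1/3}(\log r)^{2/3}\big)\le V^r-V\le c\big(\kappa_r+r^{-1/3}\big).$$
*If* (P) *holds, then $V^r-V\ge-c\omega_r$. If $\mathcal S$ is a single point, then $V^r-V\le c\omega_r$.*

**Corollary 3.2.** (A) *We have $V^r\to V$.*

(B) *For a unitary network with a unique static plan that loads all servers fully, $|V^r-V|\lesssim\kappa_r+r^{-1/2}\log r$.*

(C) *If the $v_l^r(1)$ have bounded fourth moments, and $\hat q^r,\theta_l^r,\sigma_l^r$ converge at rate $O(r^{-1/2})$, then $\kappa_r\lesssim r^{-1/2}$.*

*Proof.* Lindeberg's theorem, convergence of second moments and uniform integrability give $\kappa_r\to0$. This proves (A), and (B) is immediate.

For (C) we use Theorem 1 of [7]: for i.i.d. centered isotropic vectors, the normalized sum of $m$ terms is within quadratic Wasserstein distance $cm^{-1/2}$ of the standard normal law, where $c$ depends only on the dimension and a bound on the fourth moment. Apply it to $d_l-\bar d_l$, on the range of its covariance. If $\sigma_l>0$, apply it also to the standardized $v_l^r$. If $\sigma_l=0$, the times contribute $O(\sigma_l^r)$ to $w_l^r$. The tail term is handled by Markov's inequality. □

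**Theorem 3.3.** *There are two unitary networks, with all servers critical, bounded primitives and $\kappa_r\lesssim r^{-1/2}$, such that for all large $r$:*

(A) *in the first, $V^r-V\gtrsim r^{-1/3}$;*

(B) *in the second, $\mathcal S$ is a single point and $V^r-V\gtrsim r^{-1/2}$.*

Both examples have some deterministic service times, which [8] excludes. We do not know whether the exponents improve when all variances are positive, or whether the logarithms are needed. We do not claim that the lower bounds in Theorem 3.1 are attained.

We begin the proof of Theorem 3.1 with some geometry. Hoffman's bound [14] states that the distance from $y$ to a nonempty set $\{y':My'\le g\}$ is at most $c|(My-g)^+|$, where $c$ depends only on $M$. Consequently, the value of a linear program is Lipschitz in its right-hand side on the set where that value is finite.

**Lemma 3.4.** (A) *$|Ky|\lesssim|Ry|$ for $y\in\mathcal Y$, and $\operatorname{dist}(a,\mathcal S)\lesssim|Ra-\alpha|$ for $a\in\mathcal P$.*

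(B) *For each buffer $i$ there is an $x^{(i)}\in\mathcal P$ that uses only activities with inputs among $1,\dots,i-1$, such that $f^{(i)}\doteq\alpha-Rx^{(i)}$ is nonnegative and has its first $i$ coordinates positive. In particular, some $y^+\in\mathcal Y$ satisfies $Ry^+\ge e$.*

(C) *Condition* (P) *holds for unitary networks whose servers are all critical. Under* (P), *$|z+Ry|\lesssim|z|+|Ky|$ whenever $z+Ry\ge0$.*

*Proof.* (A) If $y\in\mathcal Y$ and $Ry=0$, then $x^\circ-\eta y\in\mathcal S$ for small $\eta>0$, so $Ky=0$. Apply Hoffman's bound to this cone and to $\mathcal S$.

(B) Start from $x^{(0)}=0$. If $\alpha_i>0$, take $x^{(i)}=x^{(i-1)}$. Otherwise take $x^{(i)}=(1-\eta)x^{(i-1)}+\eta e_j$, with $j$ from Assumption 2.2 and $\eta$ small. The first $i-1$ coordinates of $f^{(i)}$ stay positive, nothing is removed from the other buffers, and buffer $i$ has positive inflow. For $y^+$, take a multiple of $x^\circ-x^{(\mathbf I)}$.

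(C) Let $Ky=0$ and $Ry\ge0$. For small $\eta>0$, the point $x'=x^\circ+\eta y$ lies in $\mathcal P$ and $Rx'\ge\alpha$. Choose $x''$ to minimize $e\cdot x''$ subject to $0\le x''\le x'$ and $Rx''\ge\alpha$. If $(Rx'')_i>\alpha_i$, we could reduce an activity serving buffer $i$, because its column of $R$ has no positive entry outside row $i$. Hence $x''\in\mathcal S$, and so $e=Ax''\le Ax'\le e$. This forces $x''=x'$ and $Ry=0$. For the last assertion, apply Hoffman's bound to the cone $\{Ky=0,\ Ry\ge0\}$. □

Let $\mathcal D$ be the set of pairs $(z,u)$, with $u\ge0$, for which $Ky=u$ and $z+Ry\ge0$ have a solution $y$. Let $F(z,u)$ be the minimum of $h\cdot(z+Ry)$ over these solutions. For $z\in\mathbb R^{\mathbf I}$ and $u\in K\mathcal Y$, define also
$$F^\downarrow(z,u)=\min\{h\cdot(z+Ry)+\gamma p\cdot Ky:\ Ky\ge u,\ z+Ry\ge0\},$$
$$s(z,u)=\min\{s\ge0:(z,u+sKy^+)\in\mathcal D\}.$$
Both programs are feasible, by Lemma 3.4(B).

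**Lemma 3.5.** *The functions $F,F^\downarrow,s$ are Lipschitz. The first two programs have Lipschitz minimizers $\mathbf y(z,u)$ and $\mathbf y^\downarrow(z,u)$ that vanish at the origin.*

*Proof.* Each function is the value of a linear program. Restrict $y$ to the orthogonal complement of $\ker R\cap\ker K$. The sets of minimizers are then bounded, by $h>0$ and Lemma 3.4(A). Select the lexicographically least minimizer. Each of its coordinates is the value of a linear program whose right-hand side consists of $(z,u)$ and the previously computed values, so it is Lipschitz. □

The control with $x=x^\circ$ and $Y=Z^*y^+$ shows that $V<\infty$. Replacing $Y$ by $\mathbf y(Z,U)$ never increases the cost of a control.

The next lemma couples the primitives to Brownian motions one block at a time. Put $\lambda_l=m/(\mu_lr^2)$.

**Lemma 3.6.** *After adjoining auxiliary variables independent of the primitives, one can construct independent Brownian motions $B_l$, with covariances $\mu_l\Gamma_l$, that have the following properties.*

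(A) *Pair the $k$th block of $m$ primitives of source $l$ with the increments of $B_l$ on $[(k-1)\lambda_l,k\lambda_l]$. These pairs are independent over $k$ and $l$. In each pair, the increments are a function of the block and the auxiliary variables.*

(B) *The process*
$$G(t)=1+t+\max_l\sup_{u\le t}\big(|B_l(u)|+|\hat X_l(u)|+r^{-1}|S_l^r(r^2u)-\mu_lr^2u|\big)$$
*satisfies $\|G(t)\|_2\lesssim1+t$. There is a random variable $H$ with $\|H\|_4\lesssim1$ such that, for $z\ge1$ and $u,u'\le z$,*
$$|B_l(u)-B_l(u')|\le H(z\log r)^{1/2}(|u-u'|+r^{-1})^{1/2}.\tag{3.1}$$

(C) *$\mathcal E[(\hat X_l-B_l)^*]\lesssim\omega_r$.*

*Proof.* We drop the index $l$ and put $M(n)=r^{-1}\sum_{k\le n}\xi^r(k)$. Couple each block increment of $M$ optimally to an $N(0,m\Gamma/r^2)$ vector, sampling that vector from its conditional law given the increment. Use it as the increment of $B$, and interpolate by an independent Brownian bridge. This gives (A).

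For $n=S^r(r^2u)$ we have
$$|\hat X(u)-M(n)|\lesssim v^r(n+1)/r.\tag{3.2}$$
The stopping time $S^r(r^2t)+1$ has mean $O(r^2(1+t))$. Doob's inequality and Wald's identity therefore bound $G$, as in Lemma 3.5 of [8].

For an integer $z$, let $H_z$ be the supremum of $|B(u)-B(u')|/(|u-u'|+r^{-1})^{1/2}$ over $u,u'\le z$. A Gaussian union bound over the pairs of points and the cells of a grid of mesh $1/r$ gives $\|H_z\|_4\lesssim(\log rz)^{1/2}$. Thus $\sum_z\mathbb EH_z^4/(z\log r)^2\lesssim1$, which yields (3.1).

For (C), we claim that
$$D_z\doteq\max_{n\le r^2z}\Big(|M(n)-B(n/(\mu r^2))|+v^r(n+1)/r\Big)\quad\text{satisfies}\quad\|D_z\|_2\lesssim\sqrt z\,\omega_r .$$
At the ends of blocks, the difference is a sum of $O(rz)$ independent centered terms, each with second moment at most $m\kappa_r^2/r^2$. Doob's inequality bounds it by $O(\sqrt z\kappa_r)$ in $L^2$. Within blocks, $B$ is controlled by (3.1).

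For $M$ within blocks, split each $\xi^r$ according to whether $v^r>\sqrt r$, and center both parts. The large parts contribute $O(\sqrt z\kappa_r)$, by Doob's inequality. The small parts are $O(\sqrt r)$ and have bounded variance. Bernstein's maximal inequality and a union bound over blocks show that they contribute $O(r^{-1/2}\log rz)$. The same splitting bounds $\max v^r/r$, and the claim follows.

Hence $H'=\sup_{k\ge0}2^{-k}D_{2^k}$ has $\|H'\|_2\lesssim\omega_r$. For $u\le t$ and $n=S^r(r^2u)$, we have $n\lesssim r^2G(t)$ and $|n/(\mu r^2)-u|\lesssim G(t)/r$. By (3.1) and (3.2),
$$(\hat X-B)^*(t)\lesssim G(t)\big(H'+H(r^{-1}\log r)^{1/2}\big).$$
The Cauchy–Schwarz inequality completes the proof. □

We record one consequence. Let $\delta\ge1/r$ be a process, and let $\Omega_\delta(t)$ be the supremum of $|B_l(u)-B_l(u')|$ over $l$, $u,u'\le cG(t)$ and $|u-u'|\le c\delta(t)$. Then (3.1) and the Cauchy–Schwarz inequality give
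$$\mathcal E[\Omega_\delta]\lesssim(\mathcal E[\delta]\log r)^{1/2}.\tag{3.3}$$

The actual allocation of a policy is close to $\mathcal S$ only on average. The following lemma replaces it by an $\mathcal S$-valued one, without anticipation and without accumulating error.

**Lemma 3.7.** *There is a Borel map $\psi$ with values in $\mathcal S$ that has the following property. Let $\Delta>0$, $u_0=\tau_0=0$ and $\tau_{n+1}=\tau_n+\Delta\psi(u_n-\tau_n)$. Suppose that*
$$\operatorname{dist}\big(u_n-u_k,(n-k)\Delta\mathcal S\big)\le\delta\qquad\text{for }0\le k\le n\le N.$$
*Then $\max_{n\le N}|u_n-\tau_n|\lesssim\delta+\Delta$.*

*Proof.* Let $g_1,g_2,\dots$ list the unit vectors and the differences of vertices of $\mathcal S$. Let $\mathcal V$ be the vertex set of the polytope $\{\nu:\sum_i|\nu\cdot g_i|\le1\}$, and define the norm $\|z\|=\max_{\nu\in\mathcal V}\nu\cdot z$.

On a proper face of this polytope, $\sum_i|\nu\cdot g_i|$ is constant, so no $\nu\cdot g_i$ takes both signs there. A vertex of $\mathcal S$ that maximizes the average of the vertices of that face therefore maximizes each of them.

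By compactness, there is a $\vartheta\in(0,1)$ such that, for each $z\ne0$, the set
$$\mathcal V(z)=\{\nu\in\mathcal V:\nu\cdot z\ge(1-\vartheta)\|z\|\}$$
lies in a proper face. Indeed, otherwise a limit of unit vectors $z$ would expose a face containing a set that lies in no proper face. Let $\psi(z)$ be a vertex of $\mathcal S$ that maximizes all $\nu\in\mathcal V(z)$, and let $\psi(0)=x^\circ$.

Put $z_n=u_n-\tau_n$. Suppose that $L=\max_{n\le N}\|z_n\|>0$, and choose $n$ and $\nu\in\mathcal V$ with $\nu\cdot z_n=L$. Let $k<n$ be the last index with $\nu\cdot z_k<(1-\vartheta)L$. For $k<i<n$ we have $\nu\in\mathcal V(z_i)$, so $\psi(z_i)$ maximizes $\nu$ over $\mathcal S$. Hence
$$\vartheta L<\nu\cdot(z_n-z_k)\le|\nu|(\delta+\Delta\operatorname{diam}\mathcal S).\qquad\square$$

*Proof of the lower bounds in Theorem 3.1.* Fix an admissible policy. We may assume that $J^r(T)\le V+1$. By (2.2) and Lemma 3.4(A),
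$$|\hat Z|\lesssim G,\qquad|\hat U|\lesssim|\hat Q|+G,\qquad\mathcal E[|\hat Q|+|\hat U|]\lesssim1 .$$
Put $\delta=(G+\hat Q^*)/r$, $\Delta=r^{-2}$ and $t_n=n\Delta$. We construct a control from the policy.

*Step 1: the mode process.* Apply Lemma 3.7 to $u_{n,l}=N_l(r^2t_n)/(\mu_lr^2)$. We have $|u_n-\bar T(t_n)|\lesssim G(t_n)/r$. By Lemma 3.4(A), for $s\le t$,
$$\operatorname{dist}\big(\bar T(t)-\bar T(s),(t-s)\mathcal S\big)\lesssim r^{-1}|R\hat Y(t)-R\hat Y(s)|\lesssim\delta(t).$$
Set $x(t)=x_n\doteq\psi(u_n-\tau_n)$ on $[t_n,t_{n+1})$, and $\tau(t)=\int_0^tx\,ds$. Then $|\tau-\bar T|\lesssim\delta$.

*Step 2: the martingale.* Let $\mathcal G_l(u)$ be generated by $B_l$ up to time $u$ and by the blocks of source $l$ with $k\lambda_l\le u$. For a vector $u$, put $\mathcal G(u)=\bigvee_l\mathcal G_l(u_l)$. If $\rho$ is a finite $\mathcal G$-stopping time, the processes $B_l(\rho_l+\cdot)-B_l(\rho_l)$ have the joint law of the $B_l$ and are independent of $\mathcal G(\rho)$. For lattice-valued $\rho$ this follows from Lemma 3.6(A), and the general case follows by rounding up.

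By Definition 2.3, the vector with coordinates
$$\nu_{n,l}=\lambda_l\lceil(N_l(r^2t_n)+1)/m\rceil$$
is a $\mathcal G$-stopping time, and $u_n$ and $\hat U(t_n)$ are $\mathcal G(\nu_n)$-measurable. Define, coordinatewise,
$$\rho_0=\nu_0,\qquad\rho_{n+1}=(\rho_n+\Delta x_n)\vee\nu_{n+1},\qquad\rho(t)=\rho_n+(t-t_n)x_n\quad\text{on }[t_n,t_{n+1}).$$
By induction, $x_n$ is $\mathcal G(\rho_n)$-measurable and each $\rho(t)$ is a stopping time.

Let $X$ be the continuous process that starts at zero and has the increments of $\sum_lB_l(\rho_l(t))$ on each $[t_n,t_{n+1})$. By the property just stated, $X$ is a $\{\mathcal G(\rho(t))\}$-martingale with $\langle X\rangle=\int\Sigma(x)\,ds$.

The process $X$ omits the increments of $B_l$ over $[0,\nu_{0,l}]$ and over the intervals jumped by $\rho_l$. Up to time $t_n$, their total length is
$$\rho_{n,l}-\tau_{n,l}=\max_{k\le n}(\nu_{k,l}-\tau_{k,l})\lesssim\delta(t_n).$$
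Their endpoints are stopping times of $\mathcal G_l$ enlarged by all the other sources. Itô's isometry and Doob's inequality give
$$\mathbb E\sup_{s\le t}\Big|X(s)-\sum_lB_l(\rho_l(s))\Big|^2\lesssim\mathbb E\delta(t).$$
We also have $|\rho-\bar T|\lesssim\delta$ and $|\rho|\lesssim G$.

Let $Z=q+X+\int b(x)\,ds$. For $t\in[t_n,t_{n+1})$, put $U^0(t)=\hat U(t_n)$ and $Z^0(t)=\hat Q(t)-R\hat Y(t_n)$. Then $|Z^0-\hat Z|\lesssim1/r$. The preceding estimates, Lemma 3.6(C) and (3.3) show that $D=(Z-Z^0)^*$ satisfies
$$\mathcal E[D]\lesssim\omega_r+\mathcal E[\delta]+(\mathcal E[\delta]\log r)^{1/2}.\tag{3.4}$$

*Step 3: the state constraint.* Define
$$U(t)=U^0(t)+Ky^+\sup_{t'\le t}s(Z(t'),U^0(t')),\qquad Y=\mathbf y(Z,U).$$
These processes are adapted, and $(x,X,Y)$ is a control. Since $(Z^0,U^0)\in\mathcal D$, Lemma 3.5 gives $|U-U^0|\lesssim D$ and
$$h\cdot Q=F(Z,U)\le F(Z^0,U^0)+cD\le\min\{h\cdot\hat Q,\ c_1(G+|\hat U|)\}+cD$$
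for a suitable constant $c_1$. Put $E=(h\cdot\hat Q-c_1(G+|\hat U|))^+$ and $\Lambda=\mathcal E[E]\lesssim1$. It follows that
$$V\le J^r(T)-\Lambda+c\,\mathcal E[D].\tag{3.5}$$

*Step 4: the size of $\delta$.* For $s\le t$ and $s\le u\le s+\eta\le s+1$, (2.2) gives $|\hat Q(s)-\hat Q(u)|\lesssim G(t+1)+r\eta$. Averaging over $u$, we obtain
$$\hat Q^*(t)\lesssim G(t+1)+|\hat U(t+1)|+r\eta+\eta^{-1}\int_0^{t+1}E\,du .$$
With $\eta=\min\{1,\,r^{-1}+(\Lambda/r)^{1/2}\}$, this yields $\mathcal E[\delta]\lesssim r^{-1}+(\Lambda/r)^{1/2}$. By (3.4) and (3.5),
$$V-J^r(T)\le c\omega_r+c(\log r)^{1/2}(\Lambda/r)^{1/4}-\Lambda\le c\omega_r+c'r^{-1/3}(\log r)^{2/3}.$$
Under (P), Lemma 3.4(C) allows us to take $c_1$ so large that $\Lambda=0$. Both lower bounds follow. □

For the upper bounds we pass through Brownian controls that respect the capacity constraints of the $r$th network.

**Definition 3.8.** An *$r$-plan* is a triple $(x,X,Y)$ as in Definition 2.4, except that $Q$ may have a nonzero negative part $Q^-$. In addition, $Y$ is absolutely continuous, $Y(0)=0$, and
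$$a\doteq x-\dot Y/r\in\mathcal P\ \text{ a.e.},\qquad\mathcal E[Y^*]\lesssim1,\qquad\mathcal E[(Y^*)^2]\lesssim\sqrt r .$$

The following result is proved in Section 4.

**Theorem 3.9.** *For every $r$-plan,*
$$V^r\le\mathcal E[h\cdot Q+\gamma p\cdot U]+c\,\mathcal E[(Q^-)^*]+c\,\omega_r .$$

**Lemma 3.10.** *For each $r$ there is a control with cost at most $V+cr^{-1/2}$ such that $Y=\mathbf y(Z,U)$, $\mathcal E[|U|]\lesssim1$ and $\mathcal E[|U|^2]\lesssim\sqrt r$.*

*Proof.* By Lemma 3.4(A), any control of bounded cost has $\mathcal E[|U|]\lesssim1$. Take a control with cost at most $V+r^{-1/2}$, and let $\zeta=\inf\{t:|U(t)|>\sqrt r\}$. Then $\mathbb Ee^{-\gamma\zeta}\lesssim r^{-1/2}$.

For $t\ge\zeta$, put $O(t)=\sup_{\zeta\le s\le t}|Z(s)-Z(\zeta)|$ and replace $Y(t)$ by
$$\mathbf y^\downarrow(Z(\zeta),U(\zeta-))+O(t)y^+,$$
where $U(0-)=0$. The result is a control. After $\zeta$, its running cost is at most $F^\downarrow(Z(\zeta),U(\zeta-))+cO(t)$. The old running cost is at least
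$$F^\downarrow(Z(t),U(\zeta-))\ge F^\downarrow(Z(\zeta),U(\zeta-))-cO(t).$$
The cost therefore increases by at most $c\,\mathbb Ee^{-\gamma\zeta}$.

The new control has $|U|\lesssim\sqrt r+Z^*$, and hence $|U|^2\lesssim\sqrt r|U|+(Z^*)^2$. Finally, replace $Y$ by $\mathbf y(Z,U)$. □

*Proof of the upper bounds in Theorem 3.1.* Take the control of Lemma 3.10, and note that $Y^*\lesssim Z^*+|U|$. We construct plans $(x',X',Y')$ with $(Y')^*\le Y^*$ and $U'\le U$. The moment conditions of Definition 3.8 then hold, and only the holding cost and $(Q')^-$ need to be estimated.

*The general case.* Let $\varepsilon=r^{-1/3}$, $s_0=0$ and
$$s_{k+1}=\inf\{t>s_k:|Z(t)-Z(s_k)|+|U(t)-U(s_k)|\ge\varepsilon\}.$$
Put $y_0=Y(0)$ and $y_k=Y(s_k)-Y(s_{k-1})$. These vectors lie in $\mathcal Y$. On $[s_k,s_{k+1})$ we have $|Y-Y(s_k)|\lesssim\varepsilon$. The increments over $[s_{k-1},s_k]$ satisfy
$$|\Delta_kZ|\le\varepsilon\le2|\Delta_kU|+4|\Delta_kZ|^2/\varepsilon .$$
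Let $\Xi(t)=\sum_{1\le k:\,s_k\le t}|\Delta_kZ|^2$. Burkholder's inequality gives $\|\Xi(t)\|_2\lesssim(1+t)^2$. Since $\mathbf y$ is Lipschitz,
$$\iota(t)\doteq\frac1{c_0r}\sum_{s_k\le t}|y_k|\lesssim\frac{1+|U(t)|+\Xi(t)/\varepsilon}{r},\qquad\text{so}\quad\mathcal E[\iota]\lesssim\varepsilon^2.\tag{3.6}$$

At each time $s_k$, suspend the control for a pause of length $|y_k|/(c_0r)$. During the pause, use the mode $x^\circ$ and independent Brownian noise with covariance $\Sigma(x^\circ)$, and move $Y'$ through $y_k$ at speed $c_0r$. Outside the pauses, hold $Y'$ constant and use the original mode and noise.

The clock of the original control is now $\sigma(t)=\inf\{s:s+\iota(s)\ge t\}\le t$. This is a continuous family of stopping times. By optional sampling and (2.1), we obtain a plan in the time-changed filtration enlarged by the new noise. Its state is
$$Q'=Z(\sigma)+RY'+\Pi,$$
where $\Pi$ is the noise and drift accumulated in the pauses. The pauses before time $t$ have total length at most $\iota(t)$. Doob's inequality and (3.6) thus give $\mathcal E[\Pi^*]\lesssim\varepsilon$.

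Outside the pauses, $Z(\sigma)+RY'=Q(\sigma)+O(\varepsilon)$. During a pause, $Z(\sigma)+RY'$ moves along a segment whose endpoints are both at least $-\varepsilon e$. Hence $\mathcal E[((Q')^-)^*]\lesssim\varepsilon$.

Since $h\cdot Q\ge0$ and $\sigma(t)\le t$, the holding cost outside the pauses is at most $\mathcal E[h\cdot Q]+c\varepsilon$. By (1.1) and (3.6), the holding cost within them is at most a constant times
$$\varepsilon+\mathcal E[(Z^*+|U|)\iota]\lesssim\varepsilon+r^{-1}(r^{1/2}+r^{1/4}/\varepsilon)\lesssim\varepsilon .$$
Theorem 3.9 now gives $V^r-V\lesssim\kappa_r+r^{-1/3}$.

*The case of a single static plan.* Keep $x$ and $X$. Put $k(t)=c_0r/(2+2Y^*(t))$, and solve
$$\dot Y'=k(Y-Y'),\quad Y'(0)=0,\qquad\qquad\dot{\bar Z}=k(Z-\bar Z),\quad\bar Z(0)=q .$$
Then $Y'(t)$ is an average of $0$ and past values of $Y$. Therefore $(Y')^*\le Y^*$, $U'\le U$, $K\dot Y'\ge0$ and $|\dot Y'|\le c_0r$. By (2.1), this is a plan.

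The process $\bar Q=\bar Z+RY'$ solves $\dot{\bar Q}=k(Q-\bar Q)$ with $\bar Q(0)=q$, so it is nonnegative. Also $Q'=\bar Q+Z-\bar Z$. Because $k$ is nonincreasing, the average that defines $\bar Z(t)$ has mean lag at most $1/k(t)$. Here $Z$ is a Brownian motion with drift, so it obeys a bound of the form (3.1), plus a linear term. Jensen's inequality and $\mathcal E[1/k]\lesssim1/r$ give
$$\mathcal E[(Z-\bar Z)^*]\lesssim(r^{-1}\log r)^{1/2}.$$
This bounds $\mathcal E[((Q')^-)^*]$. Finally, integration by parts and (1.1) give
$$\mathcal E[h\cdot(\bar Q-Q)]=-\mathbb E\int_0^\infty\frac{e^{-\gamma t}}{k}\,d(h\cdot\bar Q)\le\mathbb E\Big[\frac{h\cdot q}{k(0)}+\int_{(0,\infty)}e^{-\gamma t}h\cdot\bar Q\,d\frac1k\Big]\lesssim\frac{\mathcal E[(1+Z^*+Y^*)^2]}r\lesssim r^{-1/2}.$$
Theorem 3.9 gives $V^r-V\lesssim\omega_r$. □

## 4. Proof of Theorem 3.9

*Reduction to a sequence of instructions.* Fix $r$ and a plan. On an extension of its probability space, write $X=\int\Sigma(x)^{1/2}dW$ for a standard Brownian motion $W$.

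Let $\eta>0$. On $[n\eta,(n+1)\eta)$, replace $(x,a)$ by its average $(x_n,a_n)$ over the preceding interval, using $(x^\circ,x^\circ)$ for $n=0$. Redefine $X=\int\Sigma(x)^{1/2}dW$ and $Y=r\int(x-a)\,ds$ accordingly. The new $Y$ is a delayed linear interpolation of the old one, so $Y^*$ does not increase. By Lebesgue's differentiation theorem, Doob's inequality and dominated convergence, both expectations in Theorem 3.9 converge to their original values as $\eta\to0$.

Given the past and $(x_n,a_n)$, the increment $X((n+1)\eta)-X(n\eta)$ now has law $N(0,\eta\Sigma(x_n))$. Using regular conditional distributions, we may generate the *instruction* $(x_n,a_n)$ as a measurable function of $X(0),\dots,X(n\eta)$ and independent uniform variables.

Run this recursion on the space of Lemma 3.6, with fresh uniform variables and with
$$\tau(t)=\int_0^tx\,ds,\qquad X(t)=\sum_lB_l(\tau_l(t)).$$
The strong Markov property from Step 2 of Section 3 shows that the instructions and the values $X(n\eta)$ have the same joint law as before. Oscillations between grid points vanish as $\eta\to0$. Thus, at the price of an error $1/r$, we may assume that the plan has this form.

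*The policy.* We describe the policy in scaled time. It maintains a clock $\sigma$, starting at zero, which records its progress through the plan. Call instruction $n$ *available* once every source with $x_l^\circ>0$ has made at least $\mu_lr^2\tau_l(n\eta)+m$ completions. The other sources have $\tau_l\equiv0$. By Lemma 3.6(A), an available instruction can be computed from completed jobs and the auxiliary variables. The policy applies the first relevant rule below, with $n=\lfloor\sigma/\eta\rfloor$.

1. *Refill.* If some buffer contains fewer than $\mathbf J$ jobs, let $i$ be the first such buffer and use $x^{(i)}$.
2. *Wait.* If instruction $n$ is not available, use $x^\circ$.
3. *Execute.* Use $a_n$, and advance $\sigma$ at unit rate.

The allocation changes only at arrivals, completions and changes of instruction, so the policy is well defined. By Lemma 3.4(B), an activity is in use only while each of its input buffers contains at least $\mathbf J$ jobs. Hence $Q^r\ge0$, even after simultaneous completions.

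Fix the auxiliary variables. Two realizations that agree on the primitives generating $\mathcal F^r(n)$ produce the same trajectory until some source $l$ makes its $n_l$th completion. Thus the event $\{N(t)+e\le n\}$, and $T(t)$ on that event, are $\mathcal F^r(n)$-measurable. The policy is therefore admissible. The auxiliary variables are independent of the primitives, so by Fubini's theorem $V^r$ is at most the cost averaged over them.

*Waiting and refilling.* Let $w(t)$ be the time spent waiting, and $\Theta_i(t)$ the time spent refilling buffer $i$. Then
$$t=\sigma+w+\sum_i\Theta_i,\qquad\bar T=\tau(\sigma)-r^{-1}Y(\sigma)+x^\circ w+\sum_ix^{(i)}\Theta_i .\tag{4.1}$$
Put $\delta=(G+Y^*)/r$. By Definition 3.8, $\mathcal E[\delta]\lesssim r^{-1}$ and $\mathcal E[\delta^2]\lesssim r^{-3/2}$.

At any time of waiting, some source with $x_l^\circ>0$ satisfies
$$\mu_lr^2\tau_l(\sigma)+m>S_l^r(r^2\bar T_l)\ge\mu_lr^2\big(\tau_l(\sigma)-Y^*/r+x_l^\circ w\big)-rG .$$
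Since $w$ increases only at such times and $\delta$ is nondecreasing, $w\lesssim\delta$.

Let $D=(\hat Z-Z(\sigma))^*$. From (2.2) and (4.1),
$$\hat Q=Q(\sigma)+\hat Z-Z(\sigma)+r\sum_if^{(i)}\Theta_i,\qquad\hat U=U(\sigma)+r\sum_iK(x^\circ-x^{(i)})\Theta_i .\tag{4.2}$$
Every $f^{(i)}$ is nonnegative, and $\Theta_i$ increases only when $\hat Q_i<\mathbf J/r$. The $i$th coordinate of (4.2) therefore gives
$$rf_i^{(i)}\Theta_i\le\mathbf J/r+(Q^-)^*+D.\tag{4.3}$$
We first use the crude bounds $D\lesssim G$ and $Q^*\lesssim G+Y^*$. They give $\Theta_i\lesssim\delta$, and then (4.1) gives
$$t-\sigma(t)+|\bar T(t)-\tau(\sigma(t))|\lesssim\delta(t).$$
Comparing the definitions of $\hat Z$ and $Z$, we now have the sharper estimate
$$D(t)\lesssim\kappa_r(1+t)+\delta(t)+\sum_l(\hat X_l-B_l)^*(t)+\Omega_\delta(t).$$
By Lemma 3.6(C) and (3.3), $\mathcal E[D]\lesssim\omega_r$.

*The cost.* Equations (4.2) and (4.3) show that
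$$J^r(T)\le\mathcal E[h\cdot Q(\sigma)^++\gamma p\cdot U(\sigma)]+c\,\mathcal E[(Q^-)^*]+c\,\omega_r .$$
Since $\sigma(t)\le t$, we have $U(\sigma)\le U$. In the holding cost, write $dt=d\sigma+d(t-\sigma)$. The first part contributes at most
$$\mathcal E[h\cdot Q^+]\le\mathcal E[h\cdot Q]+c\,\mathcal E[(Q^-)^*].$$
Since $|Q(\sigma)|\lesssim r\delta$, (1.1) bounds the second part by $cr\,\mathcal E[\delta^2]\lesssim r^{-1/2}$. This proves the theorem. □

## 5. Sharpness of the exponents

We prove Theorem 3.3. In both examples $r$ is an integer, $\gamma=1$, $p=0$, and the primitives do not depend on $r$. A *random* service takes time $1/2$ or $3/2$ with equal probability. Each network has one activity with random services. We write $M(k)$ for the sum of its first $k$ service times minus $k$, a symmetric random walk with steps $\pm1/2$.

Processes in this section are unscaled. The idleness of server $k$ is $I_k$, and $O(1)$ denotes a term bounded by an absolute constant.

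*Proof of* (A). There are buffers $0,1,2$ and servers $0,1,2$, with $q^r=0$ and $h=e$. A job arrives at buffer $0$ every half unit of time. Server $0$ serves it in time $1/2$ and sends it to buffer $1$ or $2$ by a fair coin. For $k,i\in\{1,2\}$, activity $ki$ is server $k$ serving buffer $i$, after which the job leaves. Activity $12$ has random services, and the other three take time $1$.

The static plans are $x_0=1$, $x_{11}=x_{22}=1-s$, $x_{12}=x_{21}=s$, for $0\le s\le1$. All servers are critical. In the mode $s=0$, the process $X$ is a scalar multiple of $e_1-e_2=R(e_{11}-e_{12})$, and $K(e_{11}-e_{12})=0$. The noise can thus be cancelled at no cost, so $V=0$.

Fix an admissible policy. Write $W=Q_0+Q_1+Q_2$, $I=I_1+I_2$ and $n=N_{12}$. Let $\zeta(k)$ be the number of jobs sent to buffer $1$ minus the number sent to buffer $2$, among the first $k$. Counting jobs gives
$$W=I+M(n)+O(1),\tag{5.1}$$
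$$Q_1-Q_2=\zeta(N_0)+A^+-A^-+O(1),$$
where $A^+=I_1+T_{12}+n$ and $A^-=I_2+2T_{21}$ are nondecreasing. Since $N_0(t)=\lfloor2t\rfloor-Q_0(t)$,
$$|\zeta(\lfloor2t\rfloor)+A^+(t)-A^-(t)|\le W(t)+O(1),\qquad A^+\le I+3n+O(1).\tag{5.2}$$
Let $L=1+r^{-2}\int_0^{3r^2}\mathbb EW\,dt$, so that $J^r(T)\ge e^{-3}(L-1)/r$. It suffices to prove that $L\gtrsim r^{2/3}$, and we may assume that $L\le r^{2/3}$.

We first bound the use of activity $12$. Wald's identity at $n(t)+1$ gives $\mathbb EM(n(t))=O(1)$. By (5.1) and monotonicity, $\mathbb EI(2r^2)\lesssim L$. Thus $I(2r^2)\le c_1L$ with probability at least $0.9$. Since $W\ge0$, (5.1) also gives
$$\max_{k\le n(t)}(-M(k))\le I(t)+O(1).$$
With probability at least $0.9$, the walk $-M$ exceeds $c_1L+O(1)$ within $c_2L^2$ steps. Hence, with probability at least $0.8$,
$$A^+(2r^2)\lesssim L^2.\tag{5.3}$$

Next we show that keeping the queues short forces $A^+$ to be large. Let $\ell=\lceil c_3L^2\rceil$, with $c_3$ to be chosen, and let $N=\lfloor r^2/\ell\rfloor$, which tends to infinity. By averaging, there is an $s\in[0,\ell]$ such that the times $t_k=s+k\ell$ satisfy $\sum_{k=0}^N\mathbb EW(t_k)\le2NL$.

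Let $\chi_k$ be the negative part of $\zeta(\lfloor2t_k\rfloor)-\zeta(\lfloor2t_{k-1}\rfloor)$. By (5.2),
$$\sum_{k=1}^N\chi_k\le A^+(2r^2)+2\sum_{k=0}^NW(t_k)+O(N).$$
The $\chi_k$ are i.i.d., with mean of order $\sqrt\ell$ and variance at most $2\ell$. For large $r$, Chebyshev's inequality shows that the left side is at least $c_4N\sqrt\ell$ with probability at least $0.9$. Markov's inequality gives $\sum_kW(t_k)\le20NL$ with probability at least $0.9$.

These two events and (5.3) occur together with positive probability. Therefore
$$c_4N\sqrt\ell\le c_5(L^2+NL),$$
where $c_4$ and $c_5$ do not depend on $c_3$. Taking $c_3=(2c_5/c_4)^2$ gives $N\le L$, and so $r^2\lesssim L^3$. □

*Proof of* (B). There are four buffers and two servers, with $q^r=(0,0,r,r)$ and $h=(1,1,1,2)$. Buffers $1$ and $2$ each receive a job every two units of time. The activities are as follows.

| Activity | Server | Buffer served | Destination | Service time |
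|---|---|---|---|---|
| 1 | 1 | 1 | exit | 1 |
| 2 | 1 | 2 | buffer 3 | 1 |
| 3 | 2 | 3 | exit | 2 |
| 4 | 1 | 4 | exit | random |
| 5 | 2 | 1 | buffer 4 | 2 |

The only static plan is $(1/2,1/2,1,0,0)$. It loads both servers fully and has zero drift and covariance. The constant control $Y=e_2-e_4\in\mathcal Y$ holds the state at $(0,1,0,0)$, so $V\le1$.

Under any admissible policy,
$$Q_1+Q_2+Q_4=r+I_1+M(N_4)+O(1),\qquad Q_2+Q_3\ge r+N_5-O(1),\qquad Q_4=r+N_5-N_4 .$$
The first two relations give
$$h\cdot Q\ge r+Q_4+\max\{M(N_4),N_5\}-O(1).$$
The third gives
$$M(r)\le M(N_4)+\tfrac12(N_5+Q_4)\le\tfrac32\big(Q_4+\max\{M(N_4),N_5\}\big).$$
The last expression is nonnegative, so $h\cdot Q\ge r+\frac23M(r)^+-O(1)$ at all times. Since $\mathbb EM(r)^+$ is of order $\sqrt r$, we conclude that $V^r\ge1+cr^{-1/2}$ for large $r$. □
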